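# Computational Hardness of Sign-Free Quantum Magnets with Cubic Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Heisenberg ferromagnet with cubic anisotropy has no negative-sign problem, yet no efficient Monte Carlo algorithm has been found for it. We prove that, for general exchange constants, none exists unless NP ⊆ BPP. For every spin $s\ge2$, it is NP-hard to estimate the energy or the free energy per site to a fixed accuracy at low temperatures. This holds in zero field, with bounded coordination number and with the same anisotropy on every site. The result extends to bipartite antiferromagnets, and to a two-site cubic anisotropy for every $s\ge1$. The ranges of $s$ are sharp.

KEYWORDS: quantum spin system, Heisenberg model, cubic anisotropy, quantum Monte Carlo, NP-hardness, Griffiths inequality

## 1. Introduction

World-line Monte Carlo owes much of its power to three global updates: the loop algorithm [1], the worm algorithm [2] and the directed-loop algorithm [3]. Kawashima and Harada [4] placed them in one framework and named four obstacles that remained:

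(i) the fermion sign,

(ii) the sign caused by frustration,

(iii) competing interactions, such as a strong anisotropy, and

(iv) order parameters that are not sums of local operators.

Their examples of (iii) and (iv) were two Heisenberg ferromagnets with cubic anisotropy. Both have positive weights, but simulations of both freeze. They knew of no efficient algorithm, and suggested that the difficulty is related to frustration.

Troyer and Wiese [5] later showed that a general solution of the sign problem is NP-hard. For unfrustrated magnets, progress has been mostly positive. Polynomial-time algorithms were obtained for a class of spin-1/2 ferromagnets [6], polynomial mixing was proved for loop updates of $XY$ models [7], and Chen and Liu [8] recently settled the Heisenberg antiferromagnet on every bipartite graph. Hard sign-free spin models are also known, and large families of interactions have been classified [9–12]. The hardness results in those works use couplings of both signs, or antiferromagnetic couplings on graphs with odd cycles. They do not apply to the models of ref. 4, whose classical energy is minimized term by term by aligning all spins with a cubic axis.

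In the present article we show that both models are nevertheless NP-hard. Quantum fluctuations let them imitate a frustrated antiferromagnet, which gives a precise meaning to the suggestion in ref. 4. The proof rests on two effects.

The first is a first-order mean-field transition, which supplies a classical on/off variable. It violates the Griffiths–Hurst–Sherman inequality [13] known for Ising ferromagnets. The use of coexisting phases as logical variables is due to work on classical spin systems, notably by Sly [14] and by Goldberg and Jerrum [15].

The second is that a positive field on one spin can *reduce* the ground-state magnetization of another. This makes two "on" states repel. It violates the second Griffiths inequality, which Hurst and Sherman [16] showed can fail for quantum ferromagnets at finite temperature.

Both effects come from the tunneling of a large spin between six easy directions. That multiplet was studied in refs. 17 and 18, and quantum effects in cubic ferromagnets are reviewed in ref. 19. We derive all the properties that we need.

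Section 2 contains the statement and the derivations. Section 3 assembles the hard instances and completes the proof. Two estimates for a single spin are proved in the appendices.

## 2. Theory

### 2.1 Models and Result

We consider $N$ spins of size $s$ on a graph, with either of the Hamiltonians

$$
\mathcal H=-\sigma\sum_{(ij)}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-\sum_iK(\mathbf S_i),\qquad K(\mathbf S)\equiv\sum_{\alpha=x,y,z}(S^\alpha)^4, \tag{2.1}
$$

$$
\mathcal H=-\sigma\sum_{(ij)}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-\sum_{(ij)}D_{ij}\sum_\alpha(S_i^\alpha)^2(S_j^\alpha)^2 . \tag{2.2}
$$

Here $J_{ij}>0$ and $D_{ij}\in\{0,1\}$. For $\sigma=+1$ these are the two models of ref. 4, with bond-dependent couplings. For $\sigma=-1$ we require the graph to be bipartite. We write $E_0$ for a ground-state energy.

For a spin of size $S$,

$$
K=d(S^z)+\tfrac18\left[(S^+)^4+(S^-)^4\right],\qquad
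d(S)-d(m)=\tfrac14(S^2-m^2)\left[7m^2+(S-1)(S-5)\right]. \tag{2.3}
$$

Thus (2.1) has no positive off-diagonal element in the $S^z$ basis, after the usual sublattice rotation if $\sigma=-1$. The same is true of (2.2).

**Theorem.** *Fix $\sigma$, and fix either model (2.1) with $s\ge2$ or model (2.2) with $s\ge1$. There are a finite set $\mathcal J$ of positive rationals, an integer $z$ and a number $\varepsilon>0$ such that, for graphs of coordination number at most $z$ with all $J_{ij}\in\mathcal J$, the following tasks are NP-hard:*

*(a) estimating $E_0/N$ within $\pm2\varepsilon$;*

*(b) estimating the free energy per site, or the thermal energy per site, within $\pm\varepsilon$ at any fixed temperature $T\le\varepsilon/\ln(2s+1)$.*

Part (b) follows from (a), because both quantities differ from $E_0/N$ by at most $T\ln(2s+1)$.

For smaller $s$ the anisotropy terms are constants. The ferromagnet is then trivial. For the spin-1/2 bipartite antiferromagnet, Corollary C.17 of ref. 8 approximates the extremal eigenvalue to any relative accuracy in randomized polynomial time. This covers larger $s$ too. Splitting each spin into $2s$ spins 1/2 leaves $E_0$ unchanged, since a non-negative ground state can be symmetrized on each site. The ranges of $s$ in (a) are therefore sharp unless NP ⊆ BPP.

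### 2.2 Large Spins

We first build large spins from small ones, reversing the split-spin construction [20]. A *block* is a star whose bonds have a large strength $\Lambda$. It has $q-1$ leaves if $\sigma=+1$, and $q+1$ leaves if $\sigma=-1$. In both cases the lowest level of its exchange energy is a single multiplet of spin $S=qs$. Let $P$ be the projector onto it.

By the Wigner–Eckart theorem, the center projects to $g_{\rm c}\mathbf S$ and each leaf to $g_{\rm l}\mathbf S$, where

$$
g_{\rm c}=g_{\rm l}=\frac1q\quad(\sigma=+1),\qquad
g_{\rm c}=-\frac{s}{S+1},\quad g_{\rm l}=\frac{1-g_{\rm c}}{q+1}\quad(\sigma=-1).
$$

Since $\sigma g_{\rm c}g_{\rm l}>0$, a bond from the center of one block to a leaf of another gives a *ferromagnetic* coupling of the two large spins. Such bonds keep the graph bipartite.

Let $-A$ be the anisotropy of the block. In model (2.2) we put $D_{ij}=1$ on the bonds of the star and $D_{ij}=0$ between blocks. The operator $A$ has cubic symmetry and contains spherical tensors of rank at most four. The only such invariants have ranks zero and four, and each occurs once. Hence

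$$
PAP=a_S+b_SK(\mathbf S).
$$

To find $b_S$, we take the state with maximal spin along a unit vector $\mathbf n$. There

$$
\langle K\rangle={\rm const}+f_S\sum_\alpha n_\alpha^4,\qquad f_S\equiv S(S-\tfrac12)(S-1)(S-\tfrac32).
$$

The values of $g_{\rm c}$ and $g_{\rm l}$ show that, as $q\to\infty$, every spin of the block becomes fully polarized along $\pm\mathbf n$. Therefore $\langle A\rangle/q$ tends to ${\rm const}+c\sum_\alpha n_\alpha^4$. Here $c=f_s$ for (2.1) and $c=s^2(s-\frac12)^2$ for (2.2), and both are positive in the stated ranges of $s$. Comparing $\mathbf n$ along $(0,0,1)$ and along $(1,1,1)$, we obtain for all large $q$

$$
0<b_S\le{\rm const}\times S^{-3}. \tag{2.4}
$$

Next we bound the error of the projection. Shift the exchange energy of one star so that its minimum is zero, and call its gap $\Lambda\gamma$. Let $C$ bound the norm of all other terms that touch this block. Let $E_P$ be the ground-state energy with the block restricted to $P=1$. The terms that do not touch the block are bounded below by $E_P-C$. A unit vector $\psi$ with $\|(1-P)\psi\|=t$ therefore has

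$$
\langle\mathcal H\rangle\ge E_P+(\Lambda\gamma-2C)t^2-2Ct\ge E_P-\frac{C^2}{\Lambda\gamma-2C}.
$$

Also $E_0\le E_P$. Projecting the blocks one at a time costs $O(1/\Lambda)$ per block.

It thus suffices to treat the *block model*

$$
\mathcal H=-\sum_{(ij)}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-\sum_ib_{S_i}K(\mathbf S_i),\qquad J_{ij}>0. \tag{2.5}
$$

We use two sizes $S\ll S'$, both large multiples of $8s$ and hence of 4. Energies are measured in units of $b_S$. A spin $S$ then carries $-K$, and a spin $S'$ carries $-b'K$ with $0<b'=O(S'^{-3})$.

### 2.3 Magnetic Field

The model contains no field, but fields can be generated by mean-field couplings. We first show that they may be taken parallel to the $z$ axis.

**Lemma 1.** *If $\mathcal H$ is a block model and $|\mathbf h_i|\le h_i$, then*

$$
E_0\Big(\mathcal H-\sum_i\mathbf h_i\cdot\mathbf S_i\Big)\ge E_0\Big(\mathcal H-\sum_ih_iS^z_i\Big).
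$$

*Proof.* Replace the components of a ground state by their moduli. This shows that $E_0$ does not increase when each field $(h^x,h^y,h^z)$ is changed to $(\rho,0,h^z)$, for any $\rho\ge\sqrt{(h^x)^2+(h^y)^2}$. Do this first with equality. Then rotate all spins by $\pi/2$ about the $x$ axis, which leaves $\mathcal H$ invariant and moves the fields into the $xy$ plane. A second replacement gives the fields $(h_i,0,0)$. Another cubic rotation takes $x$ to $z$. ∎

Now let $\mathbf m_p=\sum_iw_{pi}\mathbf S_i$, with $w_{pi}\ge0$, be a family of spin sums, and let $\kappa_p>0$. Take $n=3\nu+1$ replicas of $\mathcal H$ and couple them as

$$
\mathcal H^{(n)}=\sum_{a=1}^n\mathcal H^a-\frac1{n-1}\sum_p\frac1{4\kappa_p}\sum_{a\ne b}\mathbf m_p^a\cdot\mathbf m_p^b . \tag{2.6}
$$

This is again a block model. Define

$$
\Phi(x)=\sum_p\kappa_px_p^2+E_0\Big(\mathcal H-\sum_px_pm_p^z\Big),\qquad x_p\ge0 .
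$$

The next statement is a quantitative form of the exactness of mean-field theory [21]. Its proof follows the idea of conditioning on measured subsystems [22].

**Lemma 2.**

$$
0\le\min\Phi-\frac{E_0(\mathcal H^{(n)})}n\le\frac3{2\nu}\sum_p\frac{\|m_p^z\|^2}{\kappa_p}.
$$

*Proof.* For the left inequality, put every replica in the ground state that appears in $\min\Phi$, and use $-|\langle\mathbf m\rangle|^2/4\kappa\le\kappa x^2-x\langle m^z\rangle$.

For the right one, take the uniform mixture of ground states of (2.6), which is symmetric under permutations of replicas. With $c_p^\alpha=\langle m_p^{1,\alpha}m_p^{2,\alpha}\rangle$, its energy per replica is $\langle\mathcal H^1\rangle-\sum_{p,\alpha}c_p^\alpha/4\kappa_p$.

Divide the replicas $2,\dots,n$ into three groups $I_x,I_y,I_z$ of size $\nu$, and set

$$
\hat x_p^\alpha=\frac1{2\kappa_p\nu}\sum_{a\in I_\alpha}m_p^{a,\alpha}.
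$$

These operators commute with one another and with all operators of replica 1. Permutation symmetry gives

$$
\left\langle\kappa_p(\hat x_p^\alpha)^2-\hat x_p^\alpha m_p^{1,\alpha}\right\rangle
=-\frac{c_p^\alpha}{4\kappa_p}+\frac{\langle(m_p^{1,\alpha})^2\rangle-c_p^\alpha}{4\kappa_p\nu}.
$$

Summed over $p$ and $\alpha$, the last term is at most the stated error. On a joint eigenspace of the $\hat x_p^\alpha$, with eigenvalues $\mathbf x_p$, Lemma 1 gives

$$
\mathcal H^1+\sum_p\left(\kappa_p|\mathbf x_p|^2-\mathbf x_p\cdot\mathbf m_p^1\right)\ge\Phi(\{|\mathbf x_p|\})\ge\min\Phi .
$$

This proves the claim. ∎

### 2.4 A Single Spin in the Cubic Field

Let $S$ be a large multiple of 4. Let $\mathcal V_a$ be spanned by the states $|m\rangle$ with $m\equiv a \pmod 4$. On each $\mathcal V_a$, the matrix $K$ is tridiagonal with positive off-diagonal elements. Its largest eigenvalue $\lambda_a$ there is simple and has a positive unit eigenvector $\phi_a$.

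The half turn $\Pi$ about the $x$ axis sends $|m\rangle$ to $|{-m}\rangle$. Hence $\lambda_3=\lambda_1$ and $\phi_3=\Pi\phi_1$.

The state $|S\rangle$ is invariant under the quarter turn about $z$. Its images under the cubic rotations are therefore six states $|{\pm x}\rangle,|{\pm y}\rangle,|{\pm z}\rangle$, which are permuted without phases. All components of $|x\rangle$ in the $S^z$ basis are positive.

**Lemma 3.**

*(a) The largest eigenvalue of $K$ is $\lambda_0$. It is simple, and $\phi_0$ is invariant under the cubic rotations.*

*(b) There are unit eigenvectors $w^x,w^y,w^z$ with eigenvalue $\lambda_1$ that transform like the three coordinate vectors. Here $w^x=(\phi_1+\phi_3)/\sqrt2$, while $w^z\in\mathcal V_0$ is odd under $\Pi$ and positive for $m>0$.*

*(c) The largest eigenvalue on the $\Pi$-odd subspace is $\lambda_1$, and $\lambda_1\ge d(S)$.*

*Proof.* (a) The sum of the six states is invariant. It lies in $\mathcal V_0$ and is positive there. Its projection onto the eigenvalue $\lambda_0$ is thus an invariant, nonzero multiple of $\phi_0$.

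Suppose $\lambda_a\ge\lambda_0$ for some $a\ne0$. The projection of $|x\rangle$ onto the eigenvalue $\lambda_a$ has positive overlap with $\phi_a$. It also lies in the rotated copy of $\mathcal V_0$ that belongs to the $x$ axis. There the largest eigenvalue is $\lambda_0$, with the single eigenvector $\phi_0$. The projection is therefore a multiple of $\phi_0$, which is orthogonal to $\phi_a$. This is a contradiction.

(c) A $\Pi$-odd vector contains only odd values of $S^x$. By cubic symmetry, the largest eigenvalue on such vectors equals that on odd values of $S^z$, namely $\lambda_1$. The trial vector $|S\rangle-|{-S}\rangle$ gives $\lambda_1\ge d(S)$.

(b) Define $w^\alpha$ by projecting $|\alpha\rangle-|{-\alpha}\rangle$ onto the eigenvalue $\lambda_1$ and normalizing. The vector $|x\rangle-|{-x}\rangle$ is twice the odd-$m$ part of $|x\rangle$, which gives the formula for $w^x$.

The vector $w^z$ is $\Pi$-odd and lies in $\mathcal V_0$. By (c), its part with $m>0$ is the top eigenvector of $K$ restricted to $m=4,8,\dots,S$, so it has one sign. The sign is positive because $w^z$ is a projection of $|S\rangle-|{-S}\rangle$. ∎

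We need two further facts. Appendix A shows that every unit eigenvector $\psi$ of $K$ with eigenvalue at least $d(S)$ satisfies

$$
\sum_{|m|<S}m^2|\psi(m)|^2=O(S). \tag{2.7}
$$

Appendix B shows that, for $S\ge48$,

$$
g\equiv\langle\phi_1|S^z|\phi_1\rangle>0. \tag{2.8}
$$

### 2.5 First-Order Transition

Let $\lambda(h)$ be the largest eigenvalue of $K+hS^z$. It is even in $h$ and analytic near $h=0$.

**Lemma 4.** *For all sufficiently large multiples $S$ of 4, there is $h>0$ with $\lambda(h)-\lambda_0>\frac12\lambda''(0)h^2$.*

*Proof.* Put $\Delta=\lambda_0-\lambda_1>0$ and $h=6\Delta/(7S)$. The vector $S^z\phi_0$ is $\Pi$-odd, and its squared norm is $S(S+1)/3$ by cubic invariance. Second-order perturbation theory and Lemma 3(c) give

$$
\tfrac12\lambda''(0)h^2\le\frac{S(S+1)}{3\Delta}h^2=\frac{36}{147}\Big(1+\frac1S\Big)\Delta . \tag{2.9}
$$

For a lower bound on $\lambda(h)$, let $\psi_+$ be the normalized part of $w^z$ with $m>0$, and let $\psi_-=\Pi\psi_+$. Then $\langle\psi_\pm|\lambda_0-K|\psi_\pm\rangle=\Delta$ and $\langle\psi_+|K|\psi_-\rangle=0$.

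We locate these vectors as $S\to\infty$. Equation (2.7) and $\langle(S^z)^2\rangle=S(S+1)/3$ give $\phi_0(\pm S)^2\to1/6$. They also show that the rest of $\phi_0$ contributes $o(1)$ to $\|S^z\phi_0\|/S$.

The vector $w^x$ vanishes at $m=\pm S$, so it has $\langle(S^z)^2\rangle=O(S)$ by (2.7). By symmetry, $w^z$ has $\langle(S^x)^2+(S^y)^2\rangle=O(S)$, and hence $\langle(S^z)^2\rangle=S^2-O(S)$. Applying (2.7) to $w^z$, we find $\|\psi_\pm-|{\pm S}\rangle\|\to0$.

Now take

$$
\chi=\phi_0+\frac1{\sqrt6}\Big(\frac32\psi_+-\frac12\psi_-\Big).
$$

Its amplitudes at $m=S$ and $m=-S$ tend to $5/(2\sqrt6)$ and $1/(2\sqrt6)$. Therefore

$$
\|\chi\|^2\to\tfrac74,\qquad \langle\chi|S^z|\chi\rangle/S\to1,\qquad
\langle\chi|\lambda_0-K|\chi\rangle=\tfrac5{12}\Delta ,
$$

where the last relation is exact. The variational principle yields

$$
\frac{\lambda(h)-\lambda_0}{\Delta}\ge\frac{6/7-5/12}{7/4}-o(1)=\frac{37}{147}-o(1).
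$$

For large $S$ this exceeds (2.9). ∎

From now on $S$ is fixed. The ratio $(\lambda(x)-\lambda_0)/x^2$ tends to $\frac12\lambda''(0)$ as $x\to0$ and to zero as $x\to\infty$. By Lemma 4 it attains its maximum $\kappa$ on a nonempty compact set $X\subset(0,\infty)$. Hence

$$
W(x)\equiv\kappa x^2-\lambda(x)+\lambda_0\ge0\qquad(x\ge0) \tag{2.10}
$$

vanishes exactly on $\{0\}\cup X$. We call $x=0$ *off* and $x\in X$ *on*.

We also need a source of constant field. For $0<\kappa_1<\kappa$, every minimizer $r\ge0$ of $\kappa_1r^2-\lambda(r)$ is positive. The minimum value is concave in $\kappa_1$. Where it is differentiable, all minimizers have the same $r^2$, equal to the derivative. We fix such a $\kappa_1$ and call the unique minimizer $r_*$.

### 2.6 Repulsion from Ferromagnetic Bonds

Attach a spin $\mathbf S_0$ of size $S$ to a chain $\mathbf S_1,\dots,\mathbf S_\ell$ of spins of size $S'$:

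$$
\mathcal H_{\rm B}=-K(\mathbf S_0)-b'\sum_{l=1}^\ell K(\mathbf S_l)
-\frac1{S'}\Big(j\,\mathbf S_0\cdot\mathbf S_1+\sum_{l=1}^{\ell-1}\mathbf S_l\cdot\mathbf S_{l+1}\Big). \tag{2.11}
$$

Let $\mathcal E(x,y;h)$ be the ground-state energy of

$$
H\equiv\mathcal H_{\rm B}-xS_0^z-yS_\ell^z-h\sum_{l=1}^\ell S_l^z .
$$

The mechanism is as follows. The spin $\mathbf S_0$ can make a virtual transition from $\mathcal V_0$ to $\mathcal V_1$ by emitting a magnon into the chain. By (2.8), a positive field on $\mathbf S_0$ makes the lowest such transition cheaper. The magnon then reaches the far end more often and lowers the magnetization there.

**Lemma 5.** *There is $\xi_0>0$ with the following property. For every $x_*\in(0,\xi_0/2]$ one can choose $\ell$, $j>0$, $S'$ and $h>0$ so that*

$$
\mathcal E(x,y;h)-\mathcal E(x,0;h)-\mathcal E(0,y;h)+\mathcal E(0,0;h)>0\qquad\text{for all }x,y\in[x_*,\xi_0/2].
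$$

*Proof.* The anisotropy adds $\omega=b'[d(S')-d(S'-1)]$ to the energy of a magnon, with $d$ taken for spin $S'$. By (2.3) and (2.4), $0\le\omega\le\omega_*$ for some $\omega_*$ independent of $S'$. Put $h=1+\omega_*-\omega\ge1$.

Let $L$ be $1+\omega_*$ plus the graph Laplacian of a path with $\ell$ sites. Its eigenvalues $\omega_l$ lie in $[1+\omega_*,5+\omega_*]$.

*Choice of $\ell$.* For small $\xi$, let $\phi_0(\xi)$ be the top eigenvector of $K+\xi S^z$. Write the eigenvalues of this operator on $\mathcal V_1$ as $\lambda(\xi)-\Delta_k(\xi)$, where $0<\Delta_0<\Delta_1<\cdots$. Let $\gamma_k(\xi)$ be the corresponding components of $S^+\phi_0(\xi)$. All these functions are analytic near zero. Positivity of $\phi_0$ and $\phi_1$ gives $\gamma_0(0)>0$, and (2.8) gives $\Delta_0'(0)=-g<0$.

Define

$$
F(\xi,y)=\sum_k\gamma_k(\xi)^2\,\big\langle1\big|\big(\Delta_k(\xi)+L+y|\ell\rangle\langle\ell|\big)^{-1}\big|1\big\rangle .
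$$

The matrix $\Delta_k+L$ is tridiagonal with off-diagonal elements $-1$. The corner element of its inverse is therefore $1/\det(\Delta_k+L)$, and

$$
-\partial_yF(\xi,0)=\sum_k\gamma_k^2\,p(\Delta_k),\qquad p(\Delta)\equiv\prod_{l=1}^\ell(\Delta+\omega_l)^{-2}.
$$

Differentiate at $\xi=0$. The term $k=0$ gives

$$
p(\Delta_0)\Big[(\gamma_0^2)'+2g\gamma_0^2\sum_l\frac1{\Delta_0+\omega_l}\Big]\ge p(\Delta_0)\,(C_1\ell-C_2).
$$

The remaining terms are bounded in modulus by $C_3\ell\,\theta^\ell p(\Delta_0)$. Here $C_1>0$, $C_2$, $C_3$ and $\theta<1$ do not depend on $\ell$. We fix $\ell$ so large that the total is positive.

Let $\Gamma$ be the smaller of 1 and the gap below $\lambda_0$ in the spectrum of $K$. By continuity there are $c_*>0$ and $0<\xi_0\le\Gamma/(6S)$ with

$$
-\partial_\xi\partial_yF\ge c_*\qquad\text{on }[0,\xi_0]^2. \tag{2.12}
$$

Put $j=\xi_0/2$. In the rest of the proof $x,y\in[0,\xi_0/2]$ and $\xi=x+j$. All estimates refer to $S'\to\infty$ and are uniform in $x$ and $y$.

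*Expansion in $1/S'$.* Write $H=H_0+V$, with

$$
V=\Big[jS_0^z-\frac j{S'}\mathbf S_0\cdot\mathbf S_1\Big]-\frac{b'}8\sum_{l=1}^\ell\left[(S_l^+)^4+(S_l^-)^4\right].
$$

In $H_0$ the spin $\mathbf S_0$ is decoupled and feels the field $\xi$. The magnon number $\mathcal N=\sum_{l\ge1}(S'-S_l^z)$ is conserved by $H_0$. The ground state $\Omega$ of $H_0$ is $\phi_0(\xi)$ times the polarized chain, with energy

$$
E_\Omega=-\lambda(\xi)-yS'+{\rm const}.
$$

By (2.3) and $h\ge1$, every magnon costs at least 1, so the gap of $H_0$ is at least $\Gamma/2$. Its reduced resolvent $R$ is thus uniformly bounded. The one-magnon Hamiltonian of the chain is $L+y|\ell\rangle\langle\ell|$.

We have $\langle\Omega|V|\Omega\rangle=0$, and $V$ has norm $O(S'^{-1/2})$ on states with $\mathcal N\le4$. The vector $V\Omega$ has two parts. One is $-j(2S')^{-1/2}S_0^+\phi_0(\xi)\otimes|1\rangle$, with one magnon. The other has four magnons and norm $O(1/S')$. Hence

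$$
\langle\Omega|VRV|\Omega\rangle=\frac{j^2}{2S'}F(\xi,y)+O(S'^{-2}).
$$

The trial vector $\chi=\Omega-RV\Omega$ obeys $(H-E_\Omega)\chi=-VRV\Omega$, which has norm $O(1/S')$. Its Rayleigh quotient is therefore

$$
\bar E=E_\Omega-\frac{j^2}{2S'}F(\xi,y)+O(S'^{-3/2}). \tag{2.13}
$$

*Control of the remainder.* On each site of the chain, inequality (A.1) gives

$$
b'\big(d(S')-K\big)+\tfrac12(S'-S^z)\ge-O(1/S').
$$

Indeed, for $m^2\ge S'$ the bound on the first term is $-O(1/S')$. For $m^2<S'$ it is $-O(1)$, and the second term is of order $S'$. Moreover, the first bracket in $V$ has norm at most $3jS\le\Gamma/4$. Consequently

$$
H\ge E_\Omega+\big[\lambda(\xi)-K(\mathbf S_0)-\xi S_0^z\big]+\tfrac12\mathcal N-\tfrac14\Gamma-O(1/S').
$$

The second eigenvalue $E_1$ of $H$ is thus at least $E_\Omega+\Gamma/4-O(1/S')$. Temple's inequality [23] states that, when $E_1>\bar E$,

$$
0\le\bar E-E_0\le\frac{\|(H-\bar E)\chi\|^2}{\|\chi\|^2\,(E_1-\bar E)}.
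$$

The right-hand side is $O(S'^{-2})$. So (2.13) holds with $\mathcal E(x,y;h)$ in place of $\bar E$.

The term $E_\Omega$ cancels in the mixed difference of the lemma. By (2.12), that difference is at least $c_*j^2x_*^2/(2S')-O(S'^{-3/2})$, which is positive for large $S'$. ∎

### 2.7 Independent Sets

We now combine the two effects. Choose $\eta>0$ with $\eta\max X\le\xi_0/2$, and apply Lemma 5 with $x_*=\eta\min X$. Define

$$
u(x,y)=\mathcal E(\eta x,\eta y;h)+\mathcal E(\eta y,\eta x;h),
$$

$$
\tilde u(x,y)=u(x,y)-u(x,0)-u(0,y)+u(0,0).
$$

The function $\tilde u$ vanishes if either argument is off. Its minimum on $X\times X$ is a positive number, which we call $2\delta$.

Next set $\vartheta(x)=3[u(x,0)-u(0,0)]-\mu x^2$. The minimum of $\vartheta$ on $X$ is continuous in $\mu$ and takes every real value. We choose $\mu$ so that this minimum is $-\delta$.

Let $G$ be a 3-regular graph with $n_G$ vertices, and let $\alpha(G)$ be the size of its largest independent set. For $x_v\in\{0\}\cup X$,

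$$
-\mu\sum_vx_v^2+\sum_{(vv')}u(x_v,x_{v'})
=\tfrac32n_G\,u(0,0)+\sum_v\vartheta(x_v)+\sum_{(vv')}\tilde u(x_v,x_{v'}). \tag{2.14}
$$

Suppose that $n_1$ vertices are on and that $n_2$ edges join two of them. The last two sums are then at least $-\delta n_1+2\delta n_2$. This is at least $-\delta\alpha(G)$, because deleting one end of each such edge leaves an independent set of size at least $n_1-n_2$.

Equality is reached by placing a minimizer of $\vartheta$ on a largest independent set and zero elsewhere. The minimum of (2.14) is therefore

$$
\tfrac32n_G\,u(0,0)-\delta\,\alpha(G). \tag{2.15}
$$

## 3. Recipe for the Hard Instances

We use one known hardness result: there is a constant $c>0$ such that it is NP-hard to estimate $\alpha(G)$ within $\pm c\,n_G$ for 3-regular graphs [24].

### 3.1 Construction

The construction uses the constants of §2 and three more, $M$, $n$ and $\Lambda$, which are chosen in this order. None depends on $G$. Each edge of $G$ is counted as two directed edges $e=(v\to v')$.

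**Step 1.** For every vertex $v$ and every directed edge $e$, introduce $M$ uncoupled spins of size $S$, each with Hamiltonian $-K$. Call their sums $\mathbf A_v$ and $\mathbf A_e$.

**Step 2.** For every directed edge $e$, introduce a copy of (2.11), with spins $\mathbf S_{e,0},\dots,\mathbf S_{e,\ell}$.

**Step 3.** Define

$$
\mathbf m_v=\mathbf A_v+\eta\sum_{e\text{ leaving }v}\mathbf S_{e,0}+\eta\sum_{e\text{ entering }v}\mathbf S_{e,\ell},\qquad \kappa_v=M\kappa-\mu,
$$

$$
\mathbf m_e=\mathbf A_e+\frac h{r_*}\sum_{l=1}^\ell\mathbf S_{e,l},\qquad \kappa_e=M\kappa_1 .
$$

Here $M$ is large enough that $\kappa_v>0$.

**Step 4.** Couple $n$ replicas of this system according to (2.6).

**Step 5.** Replace each large spin by a block of strength $\Lambda$, and each coupling by a center-to-leaf bond, as in §2.2. Round the exchange constants to positive rationals.

The result is an instance of (2.1) or (2.2). Its coordination number is bounded, its couplings come from a fixed finite set, and its size is a fixed multiple of $n_G$. It can be written down in polynomial time.

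### 3.2 Ground-State Energy

Denote the mean fields conjugate to $\mathbf m_v$ and $\mathbf m_e$ by $x_v$ and $r_e$. For given mean fields, the pieces of Steps 1 and 2 are independent. Up to a constant times $n_G$, the function in Lemma 2 is therefore

$$
\Phi=M\sum_vW(x_v)+M\sum_eW_1(r_e)+\Psi(x,r),
$$

$$
\Psi(x,r)=-\mu\sum_vx_v^2+\sum_{e=(v\to v')}\mathcal E(\eta x_v,\eta x_{v'};hr_e/r_*).
$$

Here $W_1(r)$ is $\kappa_1r^2-\lambda(r)$ minus its minimum, so it vanishes only at $r_*$. When all $W$ and $W_1$ vanish, $\Psi$ equals (2.14).

For a general configuration, move each $x_v$ to the nearest point of $\{0\}\cup X$, at distance $t_v$, and move each $r_e$ to $r_*$. Since $\mathcal E$ is Lipschitz in the fields, $\Psi$ changes by at most

$$
C\sum_v(t_v+t_v^2)+C\sum_e|r_e-r_*|,
$$

with $C$ independent of $M$ and $G$. The functions $W$ and $W_1$ are continuous, positive away from their zeros, and grow quadratically. Hence the infima of $MW-C(t+t^2)$ and of $MW_1-C|r-r_*|$ tend to zero as $M\to\infty$. Thus $\min\Phi$ equals (2.15) up to $o(1)\,n_G$, uniformly in $G$.

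There are four errors: this one, the error in Lemma 2, the projection error of §2.2, and the rounding error. We choose $M$, $n$, $\Lambda$ and the rounding, in turn, so that each is at most $c\delta n_G/8$ per replica. Restoring the original energy unit, we obtain

$$
\left|\frac{E_0}{n\,b_S}-C_0n_G+\delta\,\alpha(G)\right|\le\tfrac12c\,\delta\,n_G ,
$$

where $C_0$ does not depend on $G$.

Now set $\varepsilon=n\,b_S\,c\,\delta\,n_G/(8N)$. This is a constant, since $N/n_G$ is fixed. An estimate of $E_0/N$ within $2\varepsilon$ determines $\alpha(G)$ within $\frac34c\,n_G$. The remaining margin allows the finitely many real constants to be replaced by fixed rational approximations. This completes the proof of the Theorem. ∎

## 4. Summary and Future Problems

We have shown that the two sign-free magnets singled out by Kawashima and Harada are NP-hard for every spin at which their anisotropy is nontrivial. The same holds for their bipartite antiferromagnetic versions. Unless NP ⊆ BPP, no choice of basis, graph decomposition, worm weight or extended ensemble gives a polynomial-time method for all instances of these models. The obstruction appears at fixed positive temperature and at fixed accuracy per site. It arises because quantum fluctuations turn purely ferromagnetic bonds into the frustrated repulsion (2.14).

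Several questions remain.

(i) Our instances have unequal exchange constants and live on general graphs. We claim nothing about a uniform model on a regular lattice. On $\mathbb Z^d$ the energy per site can be found to fixed accuracy by cutting the lattice into boxes, so any hardness there must concern finer quantities.

(ii) We have not optimized $\varepsilon$. It involves the tunnel splitting of a large spin and is expected to be very small.

(iii) The opposite sign of the anisotropy, with easy axes along the body diagonals, is not covered.

(iv) At inverse-polynomial accuracy, it is open whether these models are StoqMA-complete, as the transverse-field Ising model with couplings of both signs is [9].

## Appendix A: Localization of the Top Eigenvectors

Since $\left[(S^+)^2-(S^-)^2\right]^\dagger\left[(S^+)^2-(S^-)^2\right]\ge0$, we have

$$
(S^+)^4+(S^-)^4\le(S^+)^2(S^-)^2+(S^-)^2(S^+)^2 .
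$$

The right-hand side is diagonal. With $v=S^2-m^2$, its value is $2v(v+2S-5)+8S^2-4S$. Combining this with (2.3) gives $d(S)-K\ge2v(m^2-S+\frac54)-S^2+\frac S2$. In particular, as operators with $m=S^z$,

$$
d(S)-K\ge2(S^2-m^2)(m^2-S)-S^2 . \tag{A.1}
$$

Let $K\psi=\lambda\psi$ with $\lambda\ge d(S)$ and $\|\psi\|=1$. Then

$$
\langle S^z\psi|\lambda-K|S^z\psi\rangle=\tfrac12\langle[S^z,[S^z,K]]\rangle
=\langle(S^+)^4+(S^-)^4\rangle\le2(S+1)^4 .
$$

By (A.1),

$$
\sum_mm^2(S^2-m^2)(m^2-S)\,|\psi(m)|^2\le O(S^4).
$$

The coefficient of $|\psi(m)|^2$ is negative only for $m^2<S$, where it is at least $-S^4$. For $2S\le m^2<S^2$ and $S\ge5$, we have $m^2(S^2-m^2)\ge S^3$ and $m^2-S\ge m^2/2$. The coefficient is then at least $S^3m^2/2$, so this range contributes $O(S)$ to (2.7). The range $m^2<2S$ contributes at most $2S$. This proves (2.7).

## Appendix B: Sign of the Magnetic Moment

The moment $g$ is a sum of terms of both signs. We first rotate it into a form whose terms can be compared.

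From $w^y=e^{-i\pi S^z/2}w^x=(-i\phi_1+i\phi_3)/\sqrt2$ we obtain $\langle w^y|S^z|w^x\rangle=ig$. A cyclic permutation of the axes gives

$$
g=\langle w^z|iS^y|w^x\rangle=\tfrac12\langle w^z|S^+-S^-|w^x\rangle .
$$

Write $w=w^x$, which is positive and even on odd $m$, and put $c_m=\sqrt{S(S+1)-m(m+1)}$. Then

$$
g=\sum_{m=4,8,\dots,S}w^z(m)\left[c_{m-1}w(m-1)-c_mw(m+1)\right].
$$

Here $w^z(m)>0$ and $c_{m-1}>c_m\ge0$. It therefore suffices to prove

$$
w(m+1)\le w(m-1)\qquad(m=4,8,\dots,S). \tag{B.1}
$$

The matrix element of $K$ between $k-2$ and $k+2$ is

$$
t(k)=\frac18\prod_{i=-1}^{2}\left[(S+i)^2-k^2\right]^{1/2}.
$$

This function is decreasing and log-concave on $0\le k\le S-1$. For odd $m\ge3$, put $\rho(m)=w(m)/w(m-4)$, with $\rho(m)=0$ for $m>S$. For $3\le m<S$ the eigenvalue equation reads

$$
\frac1{\rho(m)}=A(m)-B(m)\rho(m+4),\qquad
A(m)=\frac{\lambda_1-d(m)}{t(m-2)},\quad B(m)=\frac{t(m+2)}{t(m-2)}. \tag{B.2}
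$$

On $[3,S-3]$ the function $B$ is non-negative, and it is non-increasing by log-concavity.

We claim that $A$ is non-decreasing on this interval. Since $\lambda_1\ge d(S)$ and $t$ decreases, it is enough to consider $[d(S)-d(m)]/t(m-2)$. By (2.3), its logarithmic derivative is

$$
\frac{14m}{7m^2+(S-1)(S-5)}-\frac{2m}{S^2-m^2}+\sum_{i=-1}^{2}\frac{m-2}{(S+i)^2-(m-2)^2}.
$$

For $m\le S/2$ the first term exceeds the second in modulus, because $7(S^2-m^2)>7m^2+S^2$.

For $S/2\le m\le S-3$, put $v=S^2-m^2$, so that $v\ge3(S+m)$. By convexity, the last sum is at least $4(m-2)/(v+S+4m)$. This is at least $2m/v$ provided $(m-4)v\ge m(S+4m)$. For $S\ge48$ we have $m\ge24$, and

$$
(m-4)v-m(S+4m)\ge2mS-m^2-12(S+m)\ge(m-24)S\ge0 .
$$

The claim follows.

We now show that $\rho(m+2)\le\rho(m)$ for $m=S-1,S-5,\dots,3$, by downward induction. For $m=S-1$ the left-hand side is zero. For smaller $m$, (B.2) and the induction hypothesis give

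$$
\frac1{\rho(m+2)}=A(m+2)-B(m+2)\rho(m+6)\ge A(m)-B(m)\rho(m+4)=\frac1{\rho(m)} .
$$

Rearranged, this says

$$
\frac{w(m+2)}{w(m)}\le\frac{w(m-2)}{w(m-4)}\qquad(m=3,7,\dots,S-1).
$$

The chain of ratios starts from $w(1)/w(-1)=1$. This proves (B.1), and hence (2.8).
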